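\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\per}{\operatorname{per}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\title{Counting anti-coprime permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A permutation $\sigma$ of $[n]$ is anti-coprime if $\gcd(j,\sigma(j))>1$ for all $j\ge2$. We show that the number of such permutations is
\[n!\bigg(\frac{c+o(1)}{(\log n)^{e^{-\gamma}}}\bigg)^n\]
for a constant $c>0$, where $\gamma$ is Euler's constant. This establishes a conjecture of Pomerance in a sharper form. We also show that $\gcd(j,\sigma(j))$ has a limiting distribution when $\sigma$ is a random anti-coprime permutation. The proofs combine entropy maximization and matrix scaling with Br\'egman's inequality and sieve estimates.
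\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
A permutation $\sigma\colon[n]\to[n]$ is \emph{anti-coprime} if $\gcd(j,\sigma(j))>1$ for $2\le j\le n$. We write $A(n)$ for the number of these permutations.
\end{definition}

Such a permutation must fix $1$, so we regard it as a permutation of $\{2,\ldots,n\}$. Let $P(m)$ be the least prime factor of $m$, and put
\[L_p=\{2\le m\le n\colon P(m)=p\},\qquad \ell_p=|L_p|,\qquad B(n)=\prod_{p\le n}\ell_p!.\]
A permutation preserving each $L_p$ is anti-coprime, and hence $A(n)\ge B(n)$. Pomerance \cite{Pom22} introduced $A(n)$ and used this construction to prove
\[A(n)\ge n!\exp\big(-(e^{-\gamma}+o(1))n\log\log n\big).\]
He conjectured that equality holds. We confirm this, and we also determine the exponential factor which the conjecture leaves unspecified.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that
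\[A(n)=n!\bigg(\frac{c+O((\log\log n)^2/\log n)}{(\log n)^{e^{-\gamma}}}\bigg)^n.\]
\end{theorem}

The error term improves by a further factor of $\log n$ if $A(n)$ is compared directly with $B(n)$.

\begin{theorem}\label{thm:ratio}
There is a constant $\kappa\ge2/\sqrt3$ such that
\[A(n)=B(n)\bigg(\kappa+O\bigg(\frac{(\log\log n)^2}{(\log n)^2}\bigg)\bigg)^n.\]
\end{theorem}

\begin{remark}
The number $\log\kappa$ is the limit of the values $g_W$ of finite entropy maximization problems, given in \eqref{eq:g}. In terms of $\kappa$ we have
\begin{equation}\label{eq:c}
\log c=\log\kappa-1-e^{-\gamma}\mathfrak m+\sum_p\bigg(\delta_p\log\delta_p+\frac{e^{-\gamma}}p\bigg)-\int_1^\infty\frac{\omega(u-1)-e^{-\gamma}}u\,du.
\end{equation}
Here $\delta_p=p^{-1}\prod_{q<p}(1-1/q)$, $\mathfrak m$ is the Meissel--Mertens constant, and $\omega$ is Buchstab's function, extended by zero on $[0,1)$.
\end{remark}

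Since $\kappa>1$, Pomerance's permutations form an exponentially small proportion of all anti-coprime permutations. Our last result shows that they nevertheless describe how a typical one acts on integers without small prime factors.

\begin{theorem}\label{thm:typical}
Let $\sigma$ be a uniformly random anti-coprime permutation of $[n]$.
\begin{enumerate}
\item Let $2\le W\le n^{1/\log\log n}$. With probability at least $1-\exp(-n/(\log W)^2)$, there are only $O(n/(\log W)^2)$ integers $j$ with $P(j)>W$ and $P(\sigma(j))\ne P(j)$.
\item There is a probability distribution $(\lambda_d)_{d\ge2}$ such that, for every $d\ge2$, the proportion of $j\in[n]$ with $\gcd(j,\sigma(j))=d$ tends to $\lambda_d$ in probability.
\end{enumerate}
\end{theorem}

For comparison, the total number of $j\le n$ with $P(j)>W$ has order $n/\log W$.

Several other arithmetic restrictions on permutations have been studied. Pomerance and Selfridge \cite{PS80} proved Newman's conjecture on coprime bijections from $[n]$ to an interval. Pomerance \cite{Pom22} bounded the number of permutations with $\gcd(j,\sigma(j))=1$ for all $j$, and Sah and Sawhney \cite{SS22} found this number up to a factor $e^{o(n)}$. Permutations for which one of $j,\sigma(j)$ always divides the other were counted to the same accuracy by McNew \cite{McN23}.

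\subsection{Proof techniques}
We sort the integers into classes according to their prime divisors up to a threshold $W$. We then ask how many elements of each class should be sent to each other class, which is an entropy maximization problem. This reduction, and the use of the optimizer as a template for the lower bound, are techniques of Sah and Sawhney \cite{SS22}. The relation between permanents, matrix scaling and entropy is also well established; see \cite{LSW00,CK09}.

In our setting the constraint is that \emph{some} prime divides both $j$ and $\sigma(j)$, so the optimization does not split over the primes. Moreover, no truncation at a fixed $W$ approximates the count. The integers with $P(j)>W$ have density only about $1/\log W$, but they are responsible for the whole factor $(\log n)^{-e^{-\gamma}n}$.

We therefore keep the primes above $W$ and let the optimizer act only on integers with $P(j)\le W$. It is described by weights $a_S$, one for each class, and Lemma~\ref{lem:weights} bounds them uniformly in $W$. We give each element of $L_p$, for $p>W$, the weight $(n/\ell_p)^{1/2}$. The matrix of non-coprime pairs, scaled by these weights, then consists of explicit blocks and a remainder. Lemma~\ref{lem:stray} shows that the remainder has total mass $O(n/(\log W)^2)$. Br\'egman's inequality turns this into an upper bound, and the blocks alone give a matching lower bound.

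\subsection{Further directions}
We do not have a closed form for $\kappa$ or for the $\lambda_d$. It would also be interesting to find the next term in $\log(A(n)/B(n))$. We expect it to have order $n/(\log n)^2$. Products of two primes of size about $\sqrt n$ should contribute at this order, since either prime factor of such a number can be used at comparable cost.

\subsection*{Notation}
The letters $p,q$ denote primes, and $\pi(x)$ counts the primes up to $x$. Implied constants are absolute, and $n$ is large. We put $\log_+x=\max(0,\log x)$ and $0\log0=0$. Chebyshev's and Mertens' estimates are used freely; in particular $\delta_p\asymp1/(p\log p)$.

\section{Upper Bound}

\subsection{Setup}
Until Section~\ref{sec:deductions} we assume
\[2\le W\le n^{1/\log\log n},\qquad E=n/(\log n)^{12}.\]
The letters $S,T$ range over the nonempty sets of primes at most $W$. Let $A_S$ consist of those $m\le n$ whose set of prime divisors up to $W$ is exactly $S$, and put
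\[n_S=|A_S|,\qquad n'=\sum_Sn_S,\qquad \mu(S)=\prod_{p\in S}\frac1p\prod_{p\le W,\ p\notin S}\bigg(1-\frac1p\bigg).\]
For $p\le W$ we have $\sum_{\min S=p}n_S=\ell_p$ and $\sum_{\min S=p}\mu(S)=\delta_p$.

We need two results from sieve theory. Let $\Phi(x,y)$ count the positive integers up to $x$ with no prime factor less than $y$, so that $\ell_p=\Phi(n/p,p)$.

\begin{fact}[{\cite[Chapter~III.6]{Ten15}}]\label{fact:rough}
Uniformly for $x\ge y\ge2$,
\[\Phi(x,y)=\frac{x\,\omega(\log x/\log y)-y}{\log y}+O\bigg(\frac{x}{(\log y)^2}\bigg).\]
On $[1,\infty)$ the function $\omega$ takes values in $[1/2,1]$, has bounded variation, and satisfies $\omega(u)=e^{-\gamma}+O(e^{-u})$. In particular, for $y\ge2$ we have $\Phi(x,y)\ll1+x/\log y$ for all $x>0$, and $\Phi(x,y)\gg x/\log y$ for $x\ge4y$.
\end{fact}

\begin{fact}[The Kubilius model {\cite{Ten99}}]\label{fact:kubilius}
Let $m$ be uniform in $[n]$, and let $u=\log n/\log W$. The law of $(\one[p\mid m])_{p\le W}$ is within $O(u^{-u}+n^{-1/2})$, in total variation, of the law of independent Bernoulli variables with means $1/p$.
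\end{fact}

Call $S$ \emph{light} if $\prod_{p\in S}p\le n^{1/8}$, and \emph{heavy} otherwise. There are at most $n^{1/8}$ light sets.

\begin{lemma}\label{lem:classes}
We have
\[\sum_S|n_S-n\mu(S)|\ll E,\qquad\sum_{S\text{ heavy}}\big(n_S+n\mu(S)\big)\ll E.\]
\end{lemma}

\begin{proof}
The first bound follows from Fact~\ref{fact:kubilius}, as $u\ge\log\log n$. For the second, take $s=96/\log W$. Then $p^s-1\ll\log p/\log W$ for $p\le W$, so
\[\sum_{S\text{ heavy}}\mu(S)\le n^{-s/8}\prod_{p\le W}\bigg(1+\frac{p^s-1}p\bigg)\ll e^{-12u}\le(\log n)^{-12}.\]
The first bound transfers this estimate to the $n_S$.
\end{proof}

We next define the weights. For positive reals $(a_S)$, consider
\[\sum_{S\cap T\ne\emptyset}\mu(S)\mu(T)a_Sa_T-2\sum_S\mu(S)\log a_S.\]
Because the diagonal terms are present, this is a strictly convex and coercive function of $(\log a_S)$. From now on $(a_S)$ is its unique minimizer. Differentiating gives
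\begin{equation}\label{eq:scaling}
a_S\sum_{T\colon T\cap S\ne\emptyset}\mu(T)a_T=1\qquad\text{for every }S.
\end{equation}
Thus the symmetric array
\[\rho(S,T)=\mu(S)\mu(T)a_Sa_T\one[S\cap T\ne\emptyset]\]
has both marginals equal to $\mu$. By Gibbs' inequality it maximizes entropy among all arrays with these marginals that are supported on intersecting pairs. Set
\begin{equation}\label{eq:g}
g_W=-2\sum_S\mu(S)\log a_S-\sum_{p\le W}\delta_p\log\delta_p.
\end{equation}
This is the entropy which $\rho$ gains over the array that only pairs sets with the same minimum, independently given that minimum.

\begin{lemma}\label{lem:weights}
If $\min S=p$, then $(W\log W)^{-1/2}\ll a_S\ll(p\log p)^{1/2}$.
\end{lemma}

\begin{proof}
Put $x_p=\sum_{T\ni p}\mu(T)a_T$. By \eqref{eq:scaling},
\begin{equation}\label{eq:sandwich}
\bigg(\sum_{q\in T}x_q\bigg)^{-1}\le a_T\le x_p^{-1}\qquad\text{whenever }p\in T.
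\end{equation}
Since $\sum_{T\ni p}\mu(T)=1/p$, the right inequality gives $x_p\le1/(px_p)$. Hence $x_p\le p^{-1/2}$.

Now choose $T$ according to $\mu$, conditioned on $\min T=p$. Each prime $q\in(p,W]$ lies in $T$ with probability $1/q$. The left inequality in \eqref{eq:sandwich} and Jensen's inequality give
\[x_p\ge\sum_{\min T=p}\mu(T)a_T\ge\frac{\delta_p}{x_p+\sum_{p<q\le W}x_q/q}.\]
The sum in the denominator is at most $\sum_{q>p}q^{-3/2}\ll1/(\sqrt p\log p)\ll\sqrt{\delta_p}$. It follows that $x_p\gg\sqrt{\delta_p}$, and \eqref{eq:sandwich} yields the upper bound for $a_S$. Finally, \eqref{eq:scaling} implies $a_S\ge1/\max_Ta_T$, which gives the lower bound.
\end{proof}

Our upper and lower bounds will both be expressed through
\[\Lambda=n'\log(n/e)-2\sum_Sn_S\log a_S+\sum_{W<p\le n}\log\ell_p!.\]

\begin{lemma}\label{lem:lambda}
We have $\Lambda=\log B(n)+ng_W+O(E\log n)$.
\end{lemma}

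\begin{proof}
Lemma~\ref{lem:classes} gives $\sum_{p\le W}|\ell_p-n\delta_p|\ll E$, and both $\ell_p$ and $n\delta_p$ lie in $[1,n]$ for $p\le W$. The mean value theorem therefore shows that
\begin{equation}\label{eq:small-primes}
\sum_{p\le W}\ell_p\log(\ell_p/n)=n\sum_{p\le W}\delta_p\log\delta_p+O(E\log n).
\end{equation}
By Stirling's formula, the left side differs from $\sum_{p\le W}\log\ell_p!-n'\log(n/e)$ by $O(W\log n)$. Lemma~\ref{lem:weights} gives $|\log a_S|\ll\log n$. So replacing $n_S$ by $n\mu(S)$ in the middle term of $\Lambda$ changes it by $O(E\log n)$, and the result follows.
\end{proof}

We record two elementary inequalities. For integers $k\ge1$,
\begin{equation}\label{eq:stirling}
0\le\log k!-k\log k+k\le1+\log k.
\end{equation}
Also, by the mean value theorem,
\begin{equation}\label{eq:excess}
k\log_+(k/t)\ll\max(0,k-t)\log n\qquad\text{for }1\le k\le n\text{ and }t\ge n^{-3}.
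\end{equation}

Let $\beta(k)=(k!)^{1/k}$ and $\beta(0)=0$, so that $k/e\le\beta(k)\le k$. Br\'egman's inequality \cite{Bre73} states that a $0$--$1$ matrix with row sums $r_i$ has permanent at most $\prod_i\beta(r_i)$. We use the following standard consequence; compare \cite{Sou03}.

\begin{lemma}\label{lem:bregman}
Suppose that row $i$ of a square matrix $M$ is $\sum_tw_{it}\one_{F_{it}}$, where $w_{it}\ge0$ and the $F_{it}$ are sets of columns. Then
\[\per M\le\prod_i\sum_tw_{it}\beta(|F_{it}|).\]
\end{lemma}

\begin{proof}
Expand the permanent linearly in each row, and apply Br\'egman's inequality to every resulting $0$--$1$ matrix.
\end{proof}

\subsection{Completing the upper bound}
Give each $m\in\{2,\ldots,n\}$ the weight
\begin{equation}\label{eq:a}
a(m)=\begin{cases}
a_S\min\Big(1,\dfrac{n\mu(S)}{e\beta(n_S)}\Big)&\text{if }m\in A_S,\\[2mm]
(n/\ell_p)^{1/2}&\text{if }m\in L_p\text{ and }p>W.
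\end{cases}
\end{equation}
The minimum corrects for the discrepancy between $n_S$ and $n\mu(S)$.

Call a pair $(m,m')$ \emph{regular} if $m$ and $m'$ share a prime factor at most $W$, or if $P(m)=P(m')>W$. Call it \emph{stray} if $m$ and $m'$ share a prime factor $p>W$ and do not both lie in $L_p$. Every pair with $\gcd(m,m')>1$ is regular or stray, and it may be both. Let
\[r(m)=\frac1n\sum_{m'\colon(m,m')\text{ stray}}a(m)a(m').\]

\begin{lemma}\label{lem:stray}
We have $\sum_mr(m)\ll n/(\log W)^2$.
\end{lemma}

\begin{proof}
For $W<p\le n$ put
\[X_p=\sum_{m\in L_p}a(m)=(n\ell_p)^{1/2},\qquad Y_p=\sum_{\substack{m\le n,\ p\mid m\\P(m)<p}}a(m).\]
Then
\begin{equation}\label{eq:XY}
\sum_mr(m)\le\frac1n\sum_{W<p\le n}(2X_pY_p+Y_p^2).
\end{equation}
If $p>n/2$, then $Y_p=0$. Otherwise let $z=\min(p,n/p)$. We claim that
\begin{equation}\label{eq:Y}
Y_p\ll\frac{n}{p^{1/2}(\log p)^{3/2}}+\frac{z^{3/2}}{(\log z)^{1/2}}.
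\end{equation}

An integer $m$ counted by $Y_p$ has $q=P(m)\le z$. For a given $q$, the number of these integers is
\[\Phi(n/pq,q)\ll1+\frac n{pq\log q}.\]
If $q\le\sqrt n/2$, then $a(m)\ll(q\log q)^{1/2}$. This follows from Lemma~\ref{lem:weights} when $q\le W$, and from the lower bound in Fact~\ref{fact:rough} when $q>W$. Such primes $q$ therefore contribute
\[\ll\frac np\sum_{q<p}(q\log q)^{-1/2}+\sum_{q\le z}(q\log q)^{1/2},\]
which is within the bound \eqref{eq:Y}.

Suppose instead that $\sqrt n/2<q\le z$. Then $n/pq<4$, so $m=pq$ is the only possibility. The set $L_q$ contains $qq'$ for every prime $q'\in[q,\sqrt n]$, and so $\ell_q\ge\pi(\sqrt n)-\pi(q)+1$. These lower bounds are distinct positive integers as $q$ varies. Hence the total contribution is at most
\[\sum_{i\le\pi(\sqrt n)}(n/i)^{1/2}\ll\frac{n^{3/4}}{(\log n)^{1/2}}.\]
This case only occurs when $z>\sqrt n/2$, so \eqref{eq:Y} follows.

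We now estimate \eqref{eq:XY}. For $p\le\sqrt n$, both $X_p$ and $Y_p$ are $O(n/(p\log p)^{1/2})$. By \eqref{eq:Y}, these primes contribute
\[\ll\sum_{W<p\le\sqrt n}\bigg(\frac n{p(\log p)^2}+\frac p{\log p}\bigg)\ll\frac n{(\log W)^2}.\]
For $p>\sqrt n$ we have $X_p=\sqrt n$ and $z=n/p$. These primes contribute
\[\ll\sum_{\sqrt n<p\le n/2}\bigg(\frac{n^{1/2}}{p^{1/2}(\log p)^{3/2}}+\frac n{p^{3/2}}+\frac n{p(\log p)^3}+\frac{n^2}{p^3\log(n/p)}\bigg)\ll\frac n{(\log n)^2},\]
where the sum of the last term is bounded by splitting at $p=n^{2/3}$.
\end{proof}

For an anti-coprime permutation $\sigma$, let $s(\sigma)$ be the number of $j\ge2$ for which $(j,\sigma(j))$ is stray. We prove the upper bound with an extra weight, which is needed for Theorem~\ref{thm:typical}.

\begin{proposition}\label{prop:upper}
We have
\[A(n)\le\sum_{\sigma\text{ anti-coprime}}e^{s(\sigma)}\le\exp\big(\Lambda+O(n/(\log W)^2)\big).\]
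\end{proposition}

\begin{proof}
Consider the matrix indexed by $\{2,\ldots,n\}$ with entries
\[M(m,m')=\frac{a(m)a(m')}n\big(\one[(m,m')\text{ regular}]+e\cdot\one[(m,m')\text{ stray}]\big).\]
Every permutation uses each row and each column once, so
\begin{equation}\label{eq:per}
\sum_\sigma e^{s(\sigma)}\le\per M\cdot\prod_{m=2}^n\frac n{a(m)^2}.
\end{equation}
Apply Lemma~\ref{lem:bregman}. In each row we decompose the stray part into singletons, and the regular part into the sets $A_T$ and $L_p$ with $p>W$, on which $a$ is constant.

For $m\in A_S$, \eqref{eq:a} and \eqref{eq:scaling} show that the factor for row $m$ is at most
\[\frac{a_S}e\sum_{T\colon T\cap S\ne\emptyset}\mu(T)a_T+e\,r(m)=\frac1e+e\,r(m)\le\frac1e\exp(e^2r(m)).\]
For $m\in L_p$ with $p>W$, it is
\[\frac{\beta(\ell_p)}{\ell_p}+e\,r(m)\le\frac{\beta(\ell_p)}{\ell_p}\exp(e^2r(m)).\]
Substituting into \eqref{eq:per} gives
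\[\log\sum_\sigma e^{s(\sigma)}\le\Lambda+e^2\sum_mr(m)+2\sum_{S\colon n_S\ge1}n_S\log_+\frac{e\beta(n_S)}{n\mu(S)}.\]
The first sum is handled by Lemma~\ref{lem:stray}. By \eqref{eq:stirling}, the second is at most
\[\sum_{S\colon n_S\ge1}(1+\log n_S)+\sum_{S\colon n_S\ge1}n_S\log_+\frac{n_S}{n\mu(S)}.\]
Separating light and heavy sets, Lemma~\ref{lem:classes} bounds the first term here by $O(E)$. If $n_S\ge1$, then $\prod_{p\in S}p\le n$, and so $n\mu(S)\gg1/\log n$. Thus \eqref{eq:excess} and Lemma~\ref{lem:classes} bound the second term by $O(E\log n)$. Since $E\log n\ll n/(\log W)^2$, the proof is complete.
\end{proof}

\section{Lower Bound}

\subsection{Setup and preliminaries}
We round the array $n\rho(S,T)$ to an integer template whose marginals are exactly $n_S$. Every set $S$ intersects itself, so all rounding errors can be absorbed on the diagonal. Write
\[t(S,T)=\frac{n_Sn_Ta_Sa_T}n.\]

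\begin{lemma}\label{lem:template}
There is a symmetric array of nonnegative integers $k(S,T)$ with the following properties.
\begin{enumerate}
\item $\sum_Tk(S,T)=n_S$ for every $S$.
\item If $S\ne T$ and $k(S,T)>0$, then $S$ and $T$ are light and intersect.
\item $k(S,T)\le t(S,T)$ whenever $S\ne T$.
\item $\sum_S\max(0,k(S,S)-t(S,S))\ll E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta_S=\min(1,n_S/(n\mu(S)))$ for light $S$, and let $\theta_S=0$ for heavy $S$. Define
\[k(S,T)=\lfloor\theta_S\theta_Tn\rho(S,T)\rfloor\quad(S\ne T),\qquad k(S,S)=n_S-\sum_{T\ne S}k(S,T).\]
Properties (1) and (2) are immediate. Since $\theta_Sn\mu(S)\le n_S$, we have $\theta_S\theta_Tn\rho(S,T)\le t(S,T)$ for all $S,T$, which gives (3). As $\rho$ has marginal $\mu$, we also have
\[k(S,S)\ge\theta_Sn\mu(S)-\theta_Sn\big(\mu(S)-\rho(S,S)\big)\ge\theta_S^2n\rho(S,S)\ge0.\]
The sum in (4) is therefore at most
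\[\sum_S\big(k(S,S)-\theta_S^2n\rho(S,S)\big)\le n'-\sum_{S,T}\theta_S\theta_Tn\rho(S,T)+n^{1/4},\]
where $n^{1/4}$ bounds the loss from the floors. Using $\theta_S\theta_T\ge\theta_S+\theta_T-1$ and Lemma~\ref{lem:classes},
\[\sum_{S,T}\theta_S\theta_Tn\rho(S,T)\ge2\sum_S\theta_Sn\mu(S)-\sum_Sn\mu(S)=n'+O(E).\]
This proves (4).
\end{proof}

\subsection{Proof of the lower bound}

\begin{proposition}\label{prop:lower}
We have $\log A(n)\ge\Lambda-O(E\log n)$.
\end{proposition}

\begin{proof}
Consider the permutations which preserve $L_p$ for every $p>W$ and send exactly $k(S,T)$ elements of $A_S$ into $A_T$ for all $S,T$. They are anti-coprime by Lemma~\ref{lem:template}(2). Their number is
\[\prod_{W<p\le n}\ell_p!\cdot\frac{\prod_S(n_S!)^2}{\prod_{S,T}k(S,T)!}.\]
In the following sums we omit the terms with $n_S=0$ or $k(S,T)=0$. Lemma~\ref{lem:template}(2) and Lemma~\ref{lem:classes} give
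\[\sum_{S,T}(1+\log k(S,T))\le n^{1/4}(1+\log n)+\sum_{S\text{ heavy}}n_S\ll E.\]
By \eqref{eq:stirling}, the logarithm of the quotient of factorials is therefore at least
\[2\sum_Sn_S\log n_S-\sum_{S,T}k(S,T)\log k(S,T)-n'-O(E).\]
The marginal conditions imply
\[\sum_{S,T}k(S,T)\log t(S,T)=2\sum_Sn_S\log n_S+2\sum_Sn_S\log a_S-n'\log n.\]
Combining the last two displays,
\[\log A(n)\ge\Lambda-\sum_{S,T}k(S,T)\log\frac{k(S,T)}{t(S,T)}-O(E).\]
The terms with $S\ne T$ in this sum are nonpositive, by Lemma~\ref{lem:template}(3). If $n_S\ge1$, then $t(S,S)\ge n^{-3}$ by Lemma~\ref{lem:weights}. So \eqref{eq:excess} and Lemma~\ref{lem:template}(4) show that the diagonal terms sum to at most $O(E\log n)$.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:deductions}

\subsection{The number of permutations}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
By Lemma~\ref{lem:lambda} and Propositions~\ref{prop:upper} and~\ref{prop:lower}, there is an absolute constant $C$ such that
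\begin{equation}\label{eq:two-sided}
g_W-\frac C{(\log n)^{11}}\le\frac1n\log\frac{A(n)}{B(n)}\le g_W+\frac C{(\log W)^2}
\end{equation}
for $2\le W\le n^{1/\log\log n}$. Let $n\to\infty$ with $W$ fixed. The lower and upper limits of the middle expression lie in an interval of length $C/(\log W)^2$. As $W$ is arbitrary, they have a common value $\log\kappa$, and
\[g_W\le\log\kappa\le g_W+\frac C{(\log W)^2}\qquad\text{for every }W\ge2.\]
Taking $W=n^{1/\log\log n}$ in \eqref{eq:two-sided} now gives the stated error term.

For $W=3$, the sets $\{2\},\{3\},\{2,3\}$ have $\mu$-masses $1/3,1/6,1/6$. The weights $3/2,2,1$ solve \eqref{eq:scaling}, so
\[g_3=-\tfrac23\log\tfrac32-\tfrac13\log2+\tfrac12\log2+\tfrac16\log6=\log(2/\sqrt3).\]
Hence $\kappa\ge2/\sqrt3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to evaluate $B(n)$. Put $U=\log\log n$, $W=n^{1/U}$ and $\eta=U^2/\log n$. Since $\ell_p=1$ for $\sqrt n<p\le n$, \eqref{eq:stirling} gives
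\begin{equation}\label{eq:B}
\log\frac{B(n)}{n!}=\sum_{p\le n}\ell_p\log(\ell_p/n)+O(n/\log n).
\end{equation}

Mertens' product formula shows that
\[\delta_p\log\delta_p+\frac{e^{-\gamma}}p\ll\frac{\log\log3p}{p\log p}.\]
Thus the series in \eqref{eq:c} converges, and its tail over $p>W$ is $O(\eta)$. By \eqref{eq:small-primes},
\begin{equation}\label{eq:B-small}
\frac1n\sum_{p\le W}\ell_p\log(\ell_p/n)=-e^{-\gamma}(\log\log W+\mathfrak m)+\sum_p\bigg(\delta_p\log\delta_p+\frac{e^{-\gamma}}p\bigg)+O(\eta).
\end{equation}

For $p>W$ write $\log(\ell_p/n)=-\log p+\log(p\ell_p/n)$. We first check that
\begin{equation}\label{eq:B-error}
\sum_{W<p\le n}\ell_p\,|\log(p\ell_p/n)|\ll\eta n.
\end{equation}
For $p\le\sqrt n/2$, Fact~\ref{fact:rough} bounds the logarithm by $O(U)$, while $\sum_{p>W}\ell_p\ll n/\log W$. For $\sqrt n/2<p\le\sqrt n$, the summand is at most $n/p$, because $v|\log v|\le1$ for $0<v\le1$. These terms sum to $O(n/\log n)$. Finally, the primes $p>\sqrt n$ contribute at most $\sum_{p\le n}\log(n/p)\ll n/\log n$. This proves \eqref{eq:B-error}.

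The prime number theorem gives $\sum_{\sqrt n<p\le n}\ell_p\log p=n+O(n/\log n)$. By Fact~\ref{fact:rough} and partial summation,
\begin{align*}
\frac1n\sum_{W<p\le\sqrt n}\ell_p\log p&=\sum_{W<p\le\sqrt n}\frac1p\,\omega\bigg(\frac{\log n}{\log p}-1\bigg)+O\bigg(\frac1{\log W}\bigg)\\
&=\int_2^U\frac{\omega(u-1)}u\,du+O\bigg(\frac1{\log W}\bigg)\\
&=e^{-\gamma}\log U+\int_1^\infty\frac{\omega(u-1)-e^{-\gamma}}u\,du+O(\eta).
\end{align*}
Insert these estimates, together with \eqref{eq:B-small} and \eqref{eq:B-error}, into \eqref{eq:B}. Since $\log\log W+\log U=\log\log n$, we obtain
\[\frac1n\log\frac{B(n)}{n!}=-e^{-\gamma}\log\log n+\log(c/\kappa)+O(\eta),\]
with $c$ given by \eqref{eq:c}. Theorem~\ref{thm:ratio} finishes the proof.
\end{proof}

\subsection{Random anti-coprime permutations}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Propositions~\ref{prop:upper} and~\ref{prop:lower} give $\mathbb E\,e^{s(\sigma)}\le\exp(O(n/(\log W)^2))$. By Markov's inequality, there is an absolute constant $K$ such that
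\begin{equation}\label{eq:few-stray}
\mathbb P\big[s(\sigma)>Kn/(\log W)^2\big]\le\exp(-n/(\log W)^2).
\end{equation}
If $P(j)>W$ and $P(\sigma(j))\ne P(j)$, then $(j,\sigma(j))$ is stray. This proves (1).

For (2), fix $d\ge2$ and $W\ge\max(3,d)$, and let $n\to\infty$. Let $\mathcal E$ be the set of pairs $(m,m')$ for which $d$ is the largest divisor of $\gcd(m,m')$ composed of primes at most $W$. These pairs are regular. Membership in $\mathcal E$ depends only on residues modulo $Q=d\prod_{p\le W}p$. Let $Z(\sigma)$ count the $j$ with $(j,\sigma(j))\in\mathcal E$. A pair in $\mathcal E$ whose greatest common divisor is not $d$ is stray, so
\begin{equation}\label{eq:Z}
\big|Z(\sigma)-\#\{j\colon\gcd(j,\sigma(j))=d\}\big|\le s(\sigma).
\end{equation}

Write $S(m)$ for the set of primes at most $W$ dividing $m$, and define
\[\nu(m)=\frac1Q\sum_{\substack{m'\bmod Q\\(m,m')\in\mathcal E}}a_{S(m)}a_{S(m')},\qquad\lambda_{d,W}=\frac1Q\sum_{m\bmod Q}\nu(m).\]
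By \eqref{eq:scaling} we have $0\le\nu(m)\le1$.

For $|\tau|\le1$, repeat the proof of Proposition~\ref{prop:upper} with the matrix
\[\frac{a(m)a(m')}n\big(e^{\tau\one[(m,m')\in\mathcal E]}\one[(m,m')\text{ regular}]+\one[(m,m')\text{ stray}]\big),\]
now splitting each $A_T$ into residue classes modulo $Q$. Each class has $n/Q+O(1)$ elements, and $\beta(k)\sim k/e$. Also $a(m)=(1+o(1))a_S$ on $A_S$. Hence the factor for a row $m$ with $P(m)\le W$ is at most
\[e^{-1}\big(1+(e^\tau-1)\nu(m)+o(1)\big)+r(m).\]
The other rows satisfy the same bound as before. Dividing by the lower bound in Proposition~\ref{prop:lower}, we find that, for all sufficiently large $n$,
\[\mathbb E\,e^{\tau Z(\sigma)}\le\exp\big((e^\tau-1)\lambda_{d,W}n+O(n/(\log W)^2)\big).\]
Take $\tau=\pm1/\log W$ and apply Markov's inequality. Together with \eqref{eq:few-stray} and \eqref{eq:Z}, this shows that with probability tending to $1$,
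\[\frac1n\#\{j\colon\gcd(j,\sigma(j))=d\}=\lambda_{d,W}+O(1/\log W).\]
The left side does not depend on $W$. Hence $\lambda_{d,W}$ has a limit $\lambda_d$ as $W\to\infty$, and the left side tends to $\lambda_d$ in probability.

It remains to show that $\sum_d\lambda_d=1$. Suppose that $\gcd(j,\sigma(j))>D$. Then $P(j)>W$, or $(j,\sigma(j))$ is stray, or $j$ has a divisor greater than $D$ composed of primes at most $W$. With probability tending to $1$, the first two possibilities account for $O(n/\log W)$ values of $j$. The third accounts for at most $n\sum1/v$ values, where $v$ runs over the integers greater than $D$ composed of primes at most $W$. This sum is the tail of a convergent series. Letting $D\to\infty$ and then $W\to\infty$ completes the proof.
\end{proof}

\end{document}
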